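\documentclass[3p,sort&compress,nopreprintline]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\C}{\ensuremath{\mathbf{C}^{\infty}}}
\newcommand{\Kola}{\mathcal{K}}
\newcommand{\ov}{\overline}

\begin{document}

\begin{frontmatter}

\title{Measures and Repetitions of Differentiable Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $m\ge1$, a $\C$-word $u$ of height $h$ occurs $m+1$ times in some $\C$-word of length at most $|u|+3^{h}m$. For $m=1$ this lowers the exponent in the repetition theorem of F\'edou and Fici from $2.72$ to $2.71$, and to exactly $\log 3/\log(3/2)$ for most words. We also construct repetitions directly. We then link two questions left open by these authors: either any two $\C$-words can be glued into a $\C$-word, or almost every $\C$-word of length $n$, in the sense of the Kolakoski measure, has a repetition of length at most $n^{1.86}$. The gluing problem itself remains open. Finally, we show that every non-empty $\C$-word has an iterated run-length expansion that can be glued to its complement.
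\end{abstract}

\begin{keyword}
Kolakoski word, $\C$-words, repetitions, invariant measures.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The infinite word
$$\Kola=221121221221121122121121\cdots,$$
considered by Oldenburger \cite{Old} and later by Kolakoski \cite{Kol}, lists the lengths of its own runs. To study its factors, Dekking \cite{Dek81} used a finite version of the run-length encoding, the \emph{derivative}. The words over $\{1,2\}$ to which it can be applied indefinitely are the \emph{$\C$-words}. They are conjectured to be exactly the factors of $\Kola$, and the number of those of length $n$ is conjectured to be of order $n^{\rho}$ (see \cite{CH}), where
$$\rho=\frac{\log 3}{\log (3/2)}=2.70951\ldots$$

Carpi \cite{Carpi} showed that two occurrences of a long word in a $\C$-word cannot be very close. In the opposite direction, F\'edou and Fici \cite{FF} raised the following gluing problem.

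\begin{problem}\label{prob}
Given $u,v\in\C$, is there always a word $z$ such that $uzv\in\C$?
\end{problem}

They solved the case $u=v$, with $|uzu|=O(|u|^{2.72})$. More precisely, if the frequency of $2$'s in long $\C$-words is within $\phi$ of $1/2$, their exponent is
$$\rho\,\frac{\log(3/2+\phi)}{\log(3/2-\phi)}.$$
This is about $2.7170$ with the estimate of Chv\'atal \cite{Chv}, and it stays above $2.7102$ with that of Nilsson \cite{Nil}. We know of no better bound. F\'edou and Fici also asked for a direct construction of $uzu$, and reported experiments pointing to a sub-quadratic bound. As for Problem~\ref{prob}, Shen \cite{ShenU} proved that the graphs describing $k$-differentiable words are strongly connected, and Mitchell, Walton and Whittaker \cite{MWW} obtained chain mixing for the subshift defined by $\C$. The transitivity of this subshift, which is equivalent to Problem~\ref{prob}, is recorded as open in \cite{MWW}.

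In this paper we replace the automata of \cite{FF} by the \emph{Kolakoski measure} $\mu$ of Dekking \cite{Dek97}. The classical averaging argument for recurrence then gives an explicit bound, which is linear in the number of repetitions (Theorem~\ref{th:rep}). Its leading coefficient is optimal for all words if and only if Dekking's conjecture of unique ergodicity holds. In terms of length, the exponent becomes
$$\frac{\log 3}{\log(3/2-\phi)}<2.71.$$
Outside a set of words of arbitrarily small measure it is exactly $\rho$, and this needs no estimate on frequencies. A greedy choice of primitives attains the bound up to a constant factor, which provides the construction asked for in \cite{FF}.

The numerical gain is small, and we prove neither a sub-quadratic bound for all words nor a positive answer to Problem~\ref{prob}. Our second result shows that these two questions are related (Theorem~\ref{th:dich}). Either $\mu$ is ergodic, and then Problem~\ref{prob} has a positive answer, or almost all words have a repetition of length at most $|u|^{1.86}$. Our third result gives words $U$ of arbitrarily large length that can be glued to their complement (Theorem~\ref{th:comp}). It rests on an identity of MacAulay \cite{Mac}.

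Section~\ref{sec:back} collects the known facts that we use, and Section~\ref{sec:measure} presents the measure $\mu$. Section~\ref{sec:rep} deals with repetitions, Section~\ref{sec:dich} with the alternative above, and Section~\ref{sec:comp} with complements. Section~\ref{sec:concl} states what is left open.

\section{Notation and background}\label{sec:back}

Let $\Sigma=\{1,2\}$, and let $\varepsilon$ be the empty word. For $w\in\Sigma^*$, we write $|w|$ for its length, $|w|_u$ for the number of occurrences of $u$ in $w$, and $\sigma(w)=|w|+|w|_2$ for the sum of its letters. The \emph{complement} $\ov w$ results from exchanging $1$ and $2$. A \emph{run} is a maximal block of equal letters, and $\Delta(w)$ is the sequence of the lengths of the runs of $w$.

\begin{definition}[\cite{Dek81,Wea,FF}]
A word $w$ is \emph{differentiable} if it avoids $111$ and $222$. Its \emph{derivative} $D(w)$ is then $\Delta(w)$, with the first letter removed if it is $1$, and the last letter removed if it is $1$. The set $\C$ consists of the words $w$ such that $D^k(w)$ is defined for all $k$. The \emph{height} $h(w)$ is the least $k$ with $D^k(w)=\varepsilon$. For $w\neq\varepsilon$, the \emph{root} of $w$ is $D^{h(w)-1}(w)\in\{1,2,12,21\}$, and $w$ is \emph{single-rooted} or \emph{double-rooted} according to the length of its root.
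\end{definition}

The set $\C$ is closed under factors, reversal and complement. Each of its words extends on both sides within $\C$ \cite{Wea}.

For $a\in\Sigma$ and $w\ne\varepsilon$, the \emph{expansion} $E_a(w)$ is the word that begins with $a$ and satisfies $\Delta(E_a(w))=w$. Adding a new run of length one at each end of $E_a(w)$ gives the \emph{maximal primitive} $M_a(w)$. Thus
$$D(M_a(w))=w,\qquad |M_a(w)|=\sigma(w)+2,\qquad M_2(w)=\ov{M_1(w)}.$$
Both $E_a$ and $M_a$ preserve $\C$. If $D(v)\neq\varepsilon$, then $v$ is a factor of $M_1(D(v))$ or of $M_2(D(v))$. Hence each occurrence of $D(v)$ in $w$ yields its own occurrence of $v$ in one of the maximal primitives of $w$:
\begin{equation}\label{eq:occ}
|M_1(w)|_v+|M_2(w)|_v\ge |w|_{D(v)}.
\end{equation}

We use two results from the literature.

\begin{theorem}[\cite{Carpi}]\label{th:carpi}
The set $\C$ contains finitely many squares and no non-empty cube.
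\end{theorem}

\begin{remark}\label{rem:overlap}
There is a constant $n_0$ such that two occurrences of a word $u$ of length at least $n_0$ never overlap in a $\C$-word. Indeed, two occurrences at distance $d<|u|$ produce a square of period $d$, so $d$ is bounded, and the absence of cubes gives $|u|<2d$.
\end{remark}

\begin{theorem}[\cite{Chv,Nil}]\label{th:dens}
Let $\phi=10^{-4}$. There is a constant $c_0$ such that, for every $w\in\C$,
$$\bigl|\,|w|_2-|w|/2\,\bigr|\le\phi|w|+c_0.$$
\end{theorem}

The computed values of $\phi$ are about $0.00084$ in \cite{Chv} and $0.00008$ in \cite{Nil}. They are usually quoted for $\Kola$, but they are obtained from finite graphs whose paths spell all sufficiently differentiable words, and so they apply to all of $\C$, as in \cite{FF}. With Chv\'atal's value alone, our exponent $2.71$ would become $2.7133$, and $1.86$ would be unchanged. We set $\theta=3/2-\phi$, so that $\sigma(w)\ge\theta|w|-c_0$ for $w\in\C$.

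\begin{lemma}\label{lem:growth}
Let $\ell_0=0$ and $\ell_{k+1}=\max(\ell_k+1,\lceil\theta\ell_k-c_0\rceil)$. There is $\alpha>0$ such that $\ell_k\ge\alpha\theta^k$ for all $k\ge1$. Moreover, $|u|\ge\ell_{h(u)}$ for every $u\in\C$.
\end{lemma}

\begin{proof}
The quantity $\ell_k-c_0/(\theta-1)$ is eventually positive, and from then on each step multiplies it by at least $\theta$. The second claim follows by induction on the height, because a non-empty $u$ satisfies $|u|\ge|D(u)|+1$ and $|u|\ge\sigma(D(u))\ge\theta|D(u)|-c_0$.
\end{proof}

\section{Measures for differentiable words}\label{sec:measure}

Let $X\subseteq\Sigma^{\mathbb Z}$ be the set of bi-infinite words whose factors all lie in $\C$, and let $T$ be the shift, $(Tx)_i=x_{i+1}$. The factors of the elements of $X$ are exactly the $\C$-words. An \emph{invariant measure} is a $T$-invariant Borel probability measure $\nu$ on $X$. We write $\nu(u)$ for the measure of $[u]=\{x: x_0\cdots x_{|u|-1}=u\}$. The image of $\nu$ under complement is denoted by $\ov\nu$, and $\nu$ is \emph{symmetric} if $\ov\nu=\nu$.

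\begin{definition}
For a non-empty $u\in\C$ of height $h$, we set $R(u)=2\cdot3^{h-1}$ if $u$ is single-rooted, and $R(u)=3^h$ if $u$ is double-rooted.
\end{definition}

The following measure is due to Dekking \cite{Dek97}; see also \cite{ShenU}. We include the short verification.

\begin{proposition}
There is an invariant measure $\mu$ such that $\mu(u)=1/R(u)$ for every non-empty $u\in\C$.
\end{proposition}

\begin{proof}
Put $\mu(\varepsilon)=1$, and $\mu(u)=0$ for $u\notin\C$. Then $\mu(u)=\mu(D(u))/3$ for every differentiable $u$ with $|u|\ge2$. By Kolmogorov's extension theorem and the symmetry under reversal, it is enough to check that $\mu(u1)+\mu(u2)=\mu(u)$ for $u\in\C$. This is immediate for $|u|\le1$. Let $|u|\ge2$. If $u$ ends with $aa$, then $\mu(ua)=0$ and $D(u\ov a)=D(u)$. If $u$ ends with $\ov aa$, then $D(ua)=D(u)2$ and $D(u\ov a)=D(u)1$, and we conclude by induction on $|u|$.
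\end{proof}

For $x\in X$, let $\Delta x\in X$ be the sequence of its run lengths, where the run containing position $0$ receives index $0$. Let $p(x)=0$ if position $0$ is the first of its run, and $p(x)=1$ otherwise. Each $y\in X$ has exactly $2y_0$ preimages in $X$ under $\Delta$, one for each choice of $x_0\in\Sigma$ and of $p(x)<y_0$.

Every orbit of $T$ visits $B=\{x:p(x)=0\}$ at least once in two steps. The map $x\mapsto(\Delta x,x_0)$ identifies $B$ with $X\times\Sigma$, and turns the first return map to $B$ into
$$S(y,a)=(Ty,\ov a).$$
As for any induced map, restricting to $B$ and normalizing is a bijection between invariant measures on $X$ and $S$-invariant probability measures on $X\times\Sigma$. It preserves ergodicity in both directions.

\begin{definition}
The \emph{primitive} $P\nu$ of an invariant measure $\nu$ is the invariant measure that corresponds to the product of $\nu$ with the uniform measure on $\Sigma$.
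\end{definition}

The measure $P\nu$ is symmetric. With $\lambda(\nu)=1+\nu(2)$, it is given on Borel sets by
\begin{equation}\label{eq:P}
P\nu(A)=\frac1{2\lambda(\nu)}\int\#\bigl(A\cap\Delta^{-1}\{y\}\bigr)\,d\nu(y).
\end{equation}

\begin{lemma}\label{lem:P}
If $u\in\C$ and $|u|\ge2$, then $P\nu(u)=\nu(D(u))/(2\lambda(\nu))$. In particular, $P\mu=\mu$.
\end{lemma}

\begin{proof}
Let $y=\Delta x$. If $u$ begins with $aa$, then $x\in[u]$ if and only if $x_0=a$, $p(x)=0$ and $y\in[D(u)]$. If $u$ begins with $a\ov a$, then $x\in[u]$ if and only if $x_0=a$, $p(x)=y_0-1$ and $Ty\in[D(u)]$. In both cases (\ref{eq:P}) gives the formula. Finally, $\lambda(\mu)=3/2$ and $P\mu(1)=P\mu(2)=1/2$.
\end{proof}

\section{$\C$-words of the form $uz_1u\cdots z_mu$}\label{sec:rep}

Let $L_m(u)$ be the least length of a $\C$-word with at least $m+1$ occurrences of $u$.

\begin{theorem}\label{th:rep}
Let $u\in\C$ be non-empty and let $m\ge1$. Then
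$$L_m(u)\le|u|+mR(u)\le|u|+3^{h(u)}m.$$
Moreover, there is a $\C$-word $uz_1u\cdots z_mu$ of length at most $Cm|u|^{2.71}$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Choose $x$ according to $\mu$. The expected number of occurrences of $u$ that start at one of the positions $0,1,\ldots,mR(u)$ is $(mR(u)+1)/R(u)>m$. So some $x\in X$ has at least $m+1$ such occurrences, which proves the first claim.

By Lemma~\ref{lem:growth}, $3^{h(u)}\le(|u|/\alpha)^{\log3/\log\theta}$, and $\log3/\log\theta=2.70995\ldots<2.71$. If $|u|\ge n_0$, the occurrences are disjoint by Remark~\ref{rem:overlap}. Otherwise, we apply the first claim with $mn_0$ in place of $m$ and keep every $n_0$-th occurrence, starting with the first.
\end{proof}

\begin{example}\label{ex:rep}
The word $u=2211$ has height $3$ and root $2$. Hence $R(u)=18$ and $L_m(u)\le4+18m$. For $m=1$ the bound is not attained, since $2211\cdot21221\cdot2211$ is a prefix of $\Kola$.
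\end{example}

Dekking conjectured that $\mu$ is the only invariant measure (see \cite{Dek97,MWW}). A better coefficient of $m$, even for a single word, would refute this conjecture.

\begin{proposition}\label{prop:sharp}
One has $\lim_{m\to\infty}L_m(u)/m=R(u)$ for every non-empty $u\in\C$ if and only if $\mu$ is the only invariant measure.
\end{proposition}

\begin{proof}
If $\mu$ is the only invariant measure, then ergodic averages converge uniformly, so $|w|_u=(\mu(u)+o(1))|w|$ for long $w\in\C$. Thus $\liminf L_m(u)/m\ge R(u)$, and Theorem~\ref{th:rep} gives the limit. If $\nu\ne\mu$ is invariant, then $\nu(u)>\mu(u)$ for some $u$. Averaging with respect to $\nu$ over $\lfloor m/\nu(u)\rfloor+1$ positions gives $L_m(u)\le|u|+m/\nu(u)$, and $1/\nu(u)<R(u)$.
\end{proof}

The excess of our exponent over $\rho$ comes only from words that might be unusually short for their height. Such words are rare. The next proof does not use Theorem~\ref{th:dens}.

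\begin{theorem}\label{th:most}
Let $n\ge1$ and $0<\delta<1$. Except for a set of words of total $\mu$-measure at most $\delta$, every $u\in\C$ of length $n$ satisfies $L_m(u)\le4m(n/\delta)^{\rho}$ for all $m\ge1$.
\end{theorem}

\begin{proof}
Let $Z_k=\{x: p(\Delta^jx)=0\text{ for }0\le j<k\}$. For $k\ge1$ we have $Z_k=B\cap\Delta^{-1}Z_{k-1}$, and each $y$ has two preimages in $B$. So (\ref{eq:P}) gives $\mu(Z_k)=(2/3)^k$.

We claim that if a word $u$ with $h(u)>k$ occupies the interval $I$ in $x$, then $T^ix\in Z_k$ for some $i\in I$. This is clear for $k=0$. For $k\ge1$, the word $D(u)$ occupies in $\Delta x$ an interval $J$, whose elements index runs of $x$ contained in $I$. By induction, $T^j\Delta x\in Z_{k-1}$ for some $j\in J$. We take for $i$ the first position of the run of index $j$.

Hence the words of length $n$ and height greater than $k$ have total measure at most $n(2/3)^k$. For $k=\lceil\log_{3/2}(n/\delta)\rceil$ this is at most $\delta$, and $3^k\le3(n/\delta)^\rho$. Theorem~\ref{th:rep} completes the proof.
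\end{proof}

We now give a direct construction. Let $u\in\C$ have height $h\ge1$, and put $u_j=D^j(u)$. Start from any $\C$-word $w_{h-1}$ of length $10\cdot3^hm$, for instance a prefix of $\Kola$. For $j=h-2,\ldots,0$, let $w_j$ be a word $w\in\{M_1(w_{j+1}),M_2(w_{j+1})\}$ that maximizes
$$f_j(w)=\frac{|w|_{u_j}}{\sigma(w)+6}.$$

\begin{proposition}\label{prop:direct}
The $\C$-word $w_0$ has a factor of length at most $|u|+8\cdot3^hm$ that contains $m+1$ occurrences of $u$.
\end{proposition}

\begin{proof}
A $\C$-word of length $5$ has at least three runs, so it contains every possible root. With $N=2\cdot3^hm$, this gives $f_{h-1}(w_{h-1})\ge N/(10N+6)\ge1/12$. The two maximal primitives of a word $w$ are complementary and have length $\sigma(w)+2$. Therefore
$$(\sigma(M_1(w))+6)+(\sigma(M_2(w))+6)=3(\sigma(w)+6).$$
Together with (\ref{eq:occ}), this yields $f_j(w_j)\ge f_{j+1}(w_{j+1})/3$. So $f_0(w_0)\ge1/(4\cdot3^h)$.

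Put $H=8\cdot3^hm$. We have shown that $|w_0|_u>2m|w_0|/H$. Since $|w_0|\ge H$, the positions of $w_0$ are covered by at most $2|w_0|/H$ intervals of length $H$. More than $m$ occurrences of $u$ start in one of them.
\end{proof}

\section{Gluing and sub-quadratic repetitions}\label{sec:dich}

In this section we study what happens if $\mu$ is not ergodic. We first code the elements of $X$ by three symbols, in the spirit of the vertical representation of \cite{FF}. An ergodic approach to smooth sequences over $\{1,3\}$, where the structure is substitutive, is developed in \cite{JMPR}.

\begin{definition}
The \emph{digits} of $x\in X$ are
$$d_j(x)=\bigl((\Delta^{j+1}x)_0,\;p(\Delta^jx)\bigr)\in\{(1,0),(2,0),(2,1)\},\qquad j\ge0.$$
The \emph{cell} $Q_k(x)$, of order $k$, is the set of $x'\in X$ such that $x'_0=x_0$ and $d_j(x')=d_j(x)$ for all $j<k$.
\end{definition}

For $k\ge1$, the map $\Delta$ sends $Q_k(x)$ bijectively onto $Q_{k-1}(\Delta x)$. By (\ref{eq:P}),
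\begin{equation}\label{eq:cell}
P\nu(Q_k(x))=\frac{\nu(Q_{k-1}(\Delta x))}{2\lambda(\nu)}.
\end{equation}

\begin{lemma}\label{lem:cell}
Every $x'\in Q_k(x)$ agrees with $x$ on $[-\ell_k,\ell_k]$. In particular, the cells generate the Borel sets.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Let $x'\in Q_{k+1}(x)$. By induction, $\Delta x'$ and $y=\Delta x$ agree on $[-\ell_k,\ell_k]$. Since $x'_0=x_0$ and $p(x')=p(x)$, the words $x$ and $x'$ agree on the runs of index $-\ell_k,\ldots,\ell_k$, and on one more letter at each end. On the right, this reaches at least the position $\sigma(y_1\cdots y_{\ell_k})+1\ge\ell_{k+1}$. The left side is symmetric.
\end{proof}

Let $\hat\mu$ be the probability measure with density $\frac23x_0$ with respect to $\mu$. The two measures have the same null sets. Unless another measure is named, ``almost every'' refers to them.

\begin{lemma}\label{lem:tail}
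The map $\Delta$ preserves $\hat\mu$. If a measurable function agrees almost everywhere, for each $k$, with a measurable function of $\Delta^kx$, then it is constant almost everywhere. In particular, $\Delta$ is ergodic for $\hat\mu$.
\end{lemma}

\begin{proof}
The sum of $\frac23x_0$ over the preimages $x$ of $y$ is $2y_0$. By (\ref{eq:P}) and $P\mu=\mu$,
$$\hat\mu(\Delta^{-1}A)=\frac13\int_A2y_0\,d\mu(y)=\hat\mu(A).$$
By (\ref{eq:cell}), every cell of order $k$ has $\mu$-measure $3^{-k}/2$. So $x_0,d_0,d_1,\ldots$ are independent under $\mu$. By Lemma~\ref{lem:cell}, $\Delta^kx$ is a measurable function of $d_{k-1}(x),d_k(x),\ldots$, and Kolmogorov's zero-one law applies.
\end{proof}

Call a measurable $f:X\to\{-1,1\}$ \emph{alternating} for $\nu$ if $f\circ T=-f$ holds $\nu$-almost everywhere. Splitting an $S$-invariant function into its even and odd parts in the coordinate $a$ gives the standard criterion: $P\nu$ is ergodic if and only if $\nu$ is ergodic and has no alternating function.

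The next lemma is the key step. It says that ergodicity which survives two primitives survives all of them.

\begin{lemma}\label{lem:key}
If $\nu$ is a symmetric invariant measure and $P\nu$ is ergodic, then $P^2\nu$ is ergodic.
\end{lemma}

\begin{proof}
Otherwise $P\nu$ has an alternating function $F$. Since $P\nu$ is symmetric and ergodic, the invariant function $F(x)F(\ov x)$ is $P\nu$-almost everywhere equal to a constant $\eta=\pm1$.

For $y\in X$, let $e(y)$ be the preimage $x$ of $y$ with $x_0=1$ and $p(x)=0$. By (\ref{eq:P}), the inverse image under $e$ of a $P\nu$-null set is $\nu$-null. Since $T^{y_0}e(y)=\ov{e(Ty)}$, the function $f=F\circ e$ satisfies
$$f(Ty)=\eta\,(-1)^{y_0}f(y)$$
for $\nu$-almost every $y$. As $\nu$ is symmetric, the same relation holds at $\ov y$. Now $y_0+\ov{y_0}=3$, so $f(y)f(\ov y)$ is alternating for $\nu$. This contradicts the ergodicity of $P\nu$.
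\end{proof}

By the ergodic decomposition, for almost every $x$ the empirical measures of the forward $T$-orbit of $x$ converge to an ergodic measure $\nu_x$, and $\mu=\int\nu_x\,d\mu(x)$. For any ergodic $\nu$ one has $\nu_x=\nu$ for $\nu$-almost every $x$. Thus a Borel property of $x$ holds almost everywhere as soon as it holds $\nu$-almost everywhere for each ergodic $\nu$.

\begin{lemma}\label{lem:comp}
For almost every $x$, one has $P\nu_{\Delta x}=\frac12(\nu_x+\ov{\nu_x})$.
\end{lemma}

\begin{proof}
Let $\nu$ be ergodic. The corresponding measure on $X\times\Sigma$ is ergodic, and so is its projection $\nu'$ on $X$. The complement preserves $B$ and acts on $X\times\Sigma$ by $(y,a)\mapsto(y,\ov a)$. Hence $\frac12(\nu+\ov\nu)=P\nu'$. Since $\nu\le2P\nu'$, formula (\ref{eq:P}) shows that $\nu_{\Delta x}=\nu'$ for $\nu$-almost every $x$.
\end{proof}

Let $Y$ be the set of $x$ for which $\nu_x$ is defined and symmetric.

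\begin{proposition}\label{prop:half}
If $\mu$ is not ergodic, then $\hat\mu(Y)\le1/2$.
\end{proposition}

\begin{proof}
We argue modulo null sets. Let $A=Y\cap\Delta^{-1}Y$, and suppose that $\Delta x\in A$. Then $\nu_{\Delta^2x}$ is symmetric, and its primitive is the ergodic measure $\nu_{\Delta x}$, by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:key}, the measure $P\nu_{\Delta x}=\frac12(\nu_x+\ov{\nu_x})$ is ergodic. This forces $\nu_x=\ov{\nu_x}$, so $x\in A$. Thus $\Delta^{-1}A\subseteq A$, and Lemma~\ref{lem:tail} shows that $\hat\mu(A)$ is $0$ or $1$.

If $\hat\mu(A)=1$, then Lemma~\ref{lem:comp} gives $\nu_x=P^k\nu_{\Delta^kx}$ for all $k$. By Lemma~\ref{lem:tail}, each function $x\mapsto\nu_x(u)$ is then constant, and $\mu$ is ergodic. Hence $\hat\mu(A)=0$. The sets $Y$ and $\Delta^{-1}Y$ are therefore disjoint, and they have the same $\hat\mu$-measure.
\end{proof}

The factor $\sqrt2$ below has a counterpart for periodic words, namely the bound $2^{\lceil k/2\rceil}$ on the orbits of $k$-fold expansion \cite{ShenO,Mac}. The passage to the limit follows Breiman \cite{Bre}.

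\begin{proposition}\label{prop:entropy}
If $\mu$ is not ergodic, then for almost every $x$,
$$\limsup_{k\to\infty}\frac1k\log\frac1{\nu_x(Q_k(x))}\le\log\bigl(\sqrt2\,(3/2+\phi)\bigr).$$
\end{proposition}

\begin{proof}
For almost every $x$, all the numbers $\nu_x(Q_k(x))$ are positive. Put
$$q_k(x)=\frac{\nu_x(Q_k(x))}{\nu_x(Q_k(x))+\ov{\nu_x}(Q_k(x))},\qquad g_k=-\log q_k\ge0.$$
Lemma~\ref{lem:comp} and (\ref{eq:cell}) give, for $k\ge1$,
$$\nu_x(Q_k(x))=\frac{q_k(x)}{\lambda(\nu_{\Delta x})}\;\nu_{\Delta x}(Q_{k-1}(\Delta x)).$$
By Theorem~\ref{th:dens}, every invariant measure $\nu$ satisfies $\lambda(\nu)\le3/2+\phi$ and gives mass at least $1/3$ to each letter. Iterating, we get
\begin{equation}\label{eq:sum}
\log\frac1{\nu_x(Q_k(x))}\le k\log(3/2+\phi)+\sum_{j=0}^{k-1}g_{k-j}(\Delta^jx)+\log3.
\end{equation}

We next study $g_k$. Fix an ergodic $\nu$. If $\nu$ is symmetric, then $q_k=1/2$ holds $\nu$-almost everywhere. Otherwise $\nu$ and $\ov\nu$ are mutually singular, so Lemma~\ref{lem:cell} and martingale convergence give $q_k\to1$, again $\nu$-almost everywhere. Hence $g_k\to(\log2)\mathbf 1_Y$ almost everywhere.

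For $t>0$, the maximal cells $Q$ with $\nu(Q)<t(\nu(Q)+\ov\nu(Q))$ are pairwise disjoint, so their union has $\nu$-measure at most $2t$. Integrating over the ergodic components gives $\mu(\sup_kg_k>s)\le2e^{-s}$. Thus the functions $G_L=\sup_{k\ge L}g_k$ are integrable for $\mu$, and hence for $\hat\mu$.

For $k\ge L\ge1$, the sum in (\ref{eq:sum}) is at most
$$\sum_{0\le j<k}G_L(\Delta^jx)+\sum_{k-L<j<k}G_1(\Delta^jx).$$
By Birkhoff's theorem for $(\Delta,\hat\mu)$, this equals $k\int G_L\,d\hat\mu+o(k)$ for almost every $x$. As $L\to\infty$, the integral tends to $\hat\mu(Y)\log2$ by dominated convergence. This is at most $\log\sqrt2$, by Proposition~\ref{prop:half}.
\end{proof}

We can now prove the alternative. The step from cells to return times is the usual one \cite{OW}.

\begin{theorem}\label{th:dich}
At least one of the following statements holds.
\begin{enumerate}
\item The measure $\mu$ is ergodic, almost every $x\in X$ contains each non-empty $\C$-word $u$ with frequency $1/R(u)$, and Problem~\ref{prob} has a positive answer.
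\item For almost every $x\in X$ and all large $n$, the word $x_0x_1\cdots$ has a prefix $uzu$ with $|u|=n$ and $|uzu|\le n^{1.86}$. In particular, the words of length $n$ with no repetition of length at most $n^{1.86}$ have total $\mu$-measure $o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\mu$ is ergodic, the claim on frequencies is Birkhoff's theorem. These frequencies are positive, so a typical $x$ has an occurrence of $u$ followed, further to the right, by one of $v$.

Suppose that $\mu$ is not ergodic. Let $t_k(x)$ be the least $t\ge1$ with $T^tx\in Q_k(x)$. Let $\nu$ be ergodic, and let $Q$ be a cell of order $k$ with $\nu(Q)>0$. Kac's lemma \cite{Kac} states that $\int_Qt_k\,d\nu=1$. Hence
$$\nu\{x\in Q: t_k(x)>k^2/\nu(Q)\}\le\nu(Q)/k^2.$$
Summing over $Q$ and applying the Borel--Cantelli lemma, we obtain $t_k(x)\le k^2/\nu_x(Q_k(x))$ for almost every $x$ and all large $k$.

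Given $n$, let $k\ge1$ be least with $\alpha\theta^k\ge n$, so that $k=\log n/\log\theta+O(1)$. By Lemmas~\ref{lem:growth} and~\ref{lem:cell}, the word $u=x_0\cdots x_{n-1}$ occurs again at position $t_k(x)$. Proposition~\ref{prop:entropy} gives
$$\limsup_{n\to\infty}\frac{\log t_k(x)}{\log n}\le\frac{\log\bigl(\sqrt2\,(3/2+\phi)\bigr)}{\log(3/2-\phi)}<1.856.$$
So $t_k(x)+n\le n^{1.86}$ for large $n$, and the two occurrences are disjoint by Remark~\ref{rem:overlap}. The last assertion holds because almost sure convergence implies convergence in measure.
\end{proof}

Lemma~\ref{lem:key} also reduces Problem~\ref{prob} to finding one suitable measure, with no condition on its support.

\begin{corollary}\label{cor:one}
If $X$ carries a symmetric ergodic measure $\nu$ with no alternating function, then Problem~\ref{prob} has a positive answer.
\end{corollary}

\begin{proof}
The measure $P\nu$ is ergodic, and so is every $P^k\nu$, by Lemma~\ref{lem:key} and induction. By Lemma~\ref{lem:P} and induction, $P^k\nu$ gives positive mass to every $\C$-word of height at most $k$. A typical point for $P^k\nu$ contains each of these words infinitely often on the right.
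\end{proof}

\section{$\C$-words of the form $Uz\ov U$}\label{sec:comp}

Dekking \cite{Dek81} observed that $\Kola$ contains all $\C$-words if its set of factors is closed under complement. His argument shows that Problem~\ref{prob} reduces to the case $v=\ov u$.

\begin{proposition}\label{prop:equiv}
If for every $u\in\C$ there is $z$ with $uz\ov u\in\C$, then Problem~\ref{prob} has a positive answer.
\end{proposition}

\begin{proof}
Let $W_1=121$, and choose $W_{k+1}\in\C$ of the form $M_1(W_k)\,z\,M_2(W_k)$. Each $W_k$ contains the four words of height $1$. By (\ref{eq:occ}) and induction, it contains all $\C$-words of height at most $k$. For large $k$, a repetition $W_kz'W_k$ thus has a factor $uz''v$.
\end{proof}

We prove that the hypothesis holds for a suitable expansion of each word. For $s=s_1\cdots s_k\in\Sigma^*$, put $E_s=E_{s_k}\circ\cdots\circ E_{s_1}$. The next lemma and the identity in its proof come from the work of MacAulay \cite{Mac}.

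\begin{lemma}\label{lem:odd}
For every non-empty $r\in\Sigma^*$ there is $s\in\Sigma^*$ such that $|s|\le2\log_2\sigma(r)+1$ and $|E_s(r)|$ is odd.
\end{lemma}

\begin{proof}
If $\sigma(r)$ is odd, take $s=1$. Otherwise $E_1(r)$ and $E_2(r)$ are complementary words of even length $\sigma(r)$. For each $i$, the $i$-th runs of $E_{11}(r)$ and $E_{21}(r)$ have total length $3$. They consist of the same letter, which is alternately $1$ and $2$. Hence
$$\sigma(E_{11}(r))+\sigma(E_{21}(r))=\tfrac92\,\sigma(r).$$
One of the two terms on the left therefore has smaller $2$-adic valuation than $\sigma(r)$. After at most $\log_2\sigma(r)$ such steps, we reach a word with odd sum.
\end{proof}

\begin{theorem}\label{th:comp}
For every non-empty $u\in\C$ there are words $U$ and $z$ such that $Uz\ov U\in\C$ and $\Delta^k(U)=u$, for some $k\le5.42\log_2|u|+O(1)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:rep}, there is a word $r$ with prefix $u$ such that $ru\in\C$ and $|r|\le C|u|^{2.71}$. Let $s$ be a shortest word such that $|E_s(r)|$ is odd. For non-empty words $v$ and $w$, the word $E_a(vw)$ equals $E_a(v)E_a(w)$ if $|v|$ is even, and $E_a(v)\ov{E_a(w)}$ if $|v|$ is odd. The minimality of $s$ thus gives $E_s(ru)=E_s(r)E_s(u)$, and then
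$$E_{s1}(ru)=E_{s1}(r)\,\ov{E_{s1}(u)}.$$
This is a $\C$-word, and $U=E_{s1}(u)$ is a prefix of $E_{s1}(r)$. Lemma~\ref{lem:odd} gives the bound on $k=|s|+1$.
\end{proof}

\begin{example}
In Example~\ref{ex:rep}, the word $r=221121221$ already has odd length. Then $U=E_1(2211)=112212$, and we obtain the $\C$-word $112212\cdot11211221\cdot221121$.
\end{example}

\section{Conclusion}\label{sec:concl}

We have sharpened the repetition theorem of \cite{FF}, extended it to any number of occurrences, and made it constructive. By Proposition~\ref{prop:sharp}, the bound for many occurrences is conjecturally exact. A sub-quadratic bound for two occurrences of an arbitrary word remains open, and seems to require more than an average.

Problem~\ref{prob} also remains open. Dekking's conjecture predicts the first statement of Theorem~\ref{th:dich}, so that theorem is best read as a criterion. To glue all pairs of $\C$-words, it is enough to show that, with positive $\mu$-probability, there are infinitely many $n$ for which $x_0\cdots x_{n-1}$ occurs only once in the first $n^{1.86}$ letters of $x_0x_1\cdots$. Corollary~\ref{cor:one} gives a second sufficient condition. We have not been able to verify either of them.

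\end{document}
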